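\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Condition}[Theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\mathrm e}
\newcommand{\En}{\mathrm H}
\newcommand{\Ec}{\mathrm H_{\mathrm c}}
\newcommand{\MI}{\mathrm I}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The survival probability and $r$-point functions\\ from a bound on the mean population size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_n$ be the number of particles alive at time $n$ in a critical lattice model, and let $\theta_n=\mP(N_n>0)$. Van der Hofstad and Holmes proved that $n\theta_n\to 2/(AV)$ when all $r$-point functions converge, the model is self-repellent, and the cluster size obeys a tail bound. We remove the tail bound in general. For oriented percolation above $4+1$ dimensions, with any genuinely $d$-dimensional step distribution, we show that $\sup_n\mE[N_n]<\infty$ is the only hypothesis needed. This bound is equivalent to the triangle condition and to convergence of all joint moments of the population size. For symmetric finite-range steps it is also equivalent to convergence of all $r$-point functions to those of super-Brownian motion. The triangle condition gives the survival asymptotics in every dimension, and we deduce a super-stable limit for long-range oriented percolation. The proofs use no expansion and no small parameter.
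\end{abstract}

\section{Introduction and results}

For a critical Galton--Watson process with offspring variance $\gamma$, the probability of surviving $n$ generations is asymptotic to $2/(\gamma n)$ \cite{Kol}. Given survival, the population size divided by $n$ is asymptotically exponential \cite{Yag}. Interacting lattice models should obey the same laws above their upper critical dimension. Van der Hofstad and Holmes \cite{HH} derived both from three hypotheses: convergence of every $r$-point function, a self-repellence inequality, and a tail bound on the cluster size. The first hypothesis is the hard one. It has been verified by the lace expansion for sufficiently spread-out oriented percolation \cite{HS}, contact processes \cite{HSak} and lattice trees \cite{Hol}.

We show that the third hypothesis is redundant. We also show that, for oriented percolation above $4+1$ dimensions, the first follows from its weakest consequence, namely that the mean population size stays bounded.

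We begin with the general setting. A model is a family of random finite sets $A_n\subset\Z^d$, indexed by discrete or continuous time, with $A_0=\{0\}$ and with $\varnothing$ absorbing. Let $\FF_n$ be its filtration, and put
\[
N_n=|A_n|,\qquad \theta_n=\mP(N_n>0),\qquad Y_n(\xi)=\sum_{x\in A_n}\e^{i\xi\cdot x}.
\]
We assume that $\mE[N_n]$ is bounded on bounded time intervals. In discrete time, $nt$ stands for $\floor{nt}$. The expectation of a product of $l$ variables $Y$ is the Fourier transform of the $(l+1)$-point function.

Let $\psi$ be the exponent of a symmetric L\'evy process, and let $\N_0$ be the canonical measure of the associated superprocess with branching rate one. Its moment measures have Fourier transforms $\wh M^{(l)}_{\vec t}(\vec k)$, given as follows (see \cite{HS} for Brownian motion). Sum over binary trees with a root of degree one at time $0$ and with labelled leaves at times $t_1,\dots,t_l$, and integrate over the times of the branch points. An edge of duration $s$ contributes $\e^{-s\psi(k)}$, where $k$ is the sum of the $k_j$ over the leaves descending from it. For equal times, $\wh M^{(l)}_{(t,\dots,t)}(0)=l!\,(t/2)^{l-1}$. We are interested in the limit
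\begin{equation}\label{rpt}
\frac{1}{A(A^2Vn)^{l-1}}\,\mE\Big[\prod_{j=1}^l Y_{nt_j}(k_j/b_n)\Big]\longrightarrow \wh M^{(l)}_{\vec t}(\vec k),\qquad l\ge1,\quad \vec t\in(0,\infty)^l .
\end{equation}

\begin{Condition}[Convergence of the $r$-point functions]\label{c-r}
(a) For some $A,V\in(0,\infty)$, \eqref{rpt} holds with $\vec k=0$.\\
(b) For some $A,V,v\in(0,\infty)$, \eqref{rpt} holds for all $\vec k$, with $b_n=\sqrt{vn}$ and $\psi(k)=|k|^2/2d$.
\end{Condition}

\begin{Condition}[Self-repellence]\label{c-s}
There is a constant $C_\theta$ such that $\mP(N_n>0\mid\FF_m)\le C_\theta N_m\theta_{n-m}$ for all deterministic $m\le n$.
\end{Condition}

The third hypothesis of \cite{HH} is $\mP(|\mathcal C|\ge k)\le C/\sqrt k$, where $|\mathcal C|$ is the sum or integral of $N_n$ over time. Our first result turns it into a conclusion.

\begin{Theorem}\label{t-gen}
Assume Condition \ref{c-s}, and Condition \ref{c-r}(a) for $t_1=\dots=t_l=1$. Then
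\begin{equation}\label{KY}
n\theta_n\to\frac{2}{AV},\qquad \mP(N_n>xn\mid N_n>0)\to \e^{-2x/(A^2V)}\quad(x>0),
\end{equation}
and $\mP(|\mathcal C|\ge k)\le C/\sqrt k$.
\end{Theorem}

Our main results concern oriented percolation. Let $D$ be any probability distribution on $\Z^d$. The bonds $((x,n),(y,n+1))$ are open independently with probabilities $pD(y-x)$, and $A_n$ is the set of $x$ such that an open oriented path joins $(0,0)$ to $(x,n)$. We work at
\[
p_c=\sup\Big\{p\colon \sum_n\mE_p[N_n]<\infty\Big\},
\]
and exclude the degenerate case $p_c\|D\|_\infty=1$. Condition \ref{c-s} holds with $C_\theta=1$ by a union bound. Write $\tau_n(x)=\mP(x\in A_n)$. The \emph{triangle condition} is
\[
\nabla:=\sum_{n,m\ge0}\sum_x(\tau_n*\tau_m)(x)\,\tau_{n+m}(x)<\infty .
\]
It goes back to Aizenman and Newman \cite{AN}, and is implied by the version in \cite{BA}.

\begin{Theorem}\label{t-tri}
For critical oriented percolation in any dimension, $\nabla<\infty$ implies Condition \ref{c-r}(a), and hence \eqref{KY}. If in addition $b_n\to\infty$ and \eqref{rpt} holds for $l=1$ and all $t,k$, then \eqref{rpt} holds for all $l,\vec t,\vec k$.
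\end{Theorem}

\begin{Theorem}\label{t-main}
Consider critical oriented percolation with $d>4$, where the support of $D$ is not contained in an affine hyperplane. The following are equivalent, and each implies \eqref{KY}:
\begin{enumerate}
\item[(i)] $\sup_n\mE[N_n]<\infty$;
\item[(ii)] $\nabla<\infty$;
\item[(iii)] Condition \ref{c-r}(a).
\end{enumerate}
If $D$ has finite support and is invariant under permutations and reflections of the coordinates, then they are also equivalent to
\begin{enumerate}
\item[(iv)] Condition \ref{c-r}(b).
\end{enumerate}
\end{Theorem}

Holmes and Perkins \cite{HP} showed that \eqref{rpt} for all $\vec k$, together with $n\theta_n\to2/(AV)$, implies convergence of finite-dimensional distributions. Precisely, those of $(A^2Vn)^{-1}\sum_{x\in A_{nt}}\delta_{x/b_n}$, $t>0$, under $AVn\mP$ converge to those of $\N_0$. It is observed in \cite{HH} that this applies to stable as well as Brownian motion. So for symmetric finite-range models with $d>4$, (i) alone gives convergence to super-Brownian motion in this sense.

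We now describe some applications.

\paragraph{Nearest-neighbour oriented percolation.}
The triangle condition holds on $\Z^d$ for large $d$ \cite{NY93}, and on the body-centred cubic lattice, where $D$ is uniform on $\{-1,1\}^d$, for $d\ge9$ \cite{CHK}. All conclusions of Theorem \ref{t-main} therefore hold for these models. The Gaussian limit of the two-point function on $\Z^d$ for large $d$ is due to Nguyen and Yang \cite{NY95}. To our knowledge, the higher-point functions and the constant in the survival probability were known only for spread-out models \cite{HS,HHS,HH}.

\paragraph{Long-range oriented percolation.}
Chen and Sakai consider kernels with $D(x)\asymp|x|^{-d-\alpha}$ that are sufficiently spread out, with $d>2(\alpha\wedge2)$. They prove the triangle condition \cite{CS1}. They also prove that $\wh\tau_n(k/b_n)/\wh\tau_n(0)\to\exp(-C|k|^{\alpha\wedge2})$, where $b_n=n^{1/(\alpha\wedge2)}$ for $\alpha\ne2$ and $b_n=\sqrt{n\log n}$ for $\alpha=2$ \cite[Theorem 1.1]{CS2}. Theorem \ref{t-tri} now gives \eqref{KY} and convergence of all $r$-point functions, and hence a super-stable limit when $\alpha<2$. This confirms, for oriented percolation, the conjecture on long-range models in \cite[Section 1]{HH}.

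\paragraph{A converse to the Aizenman--Newman criterion.}
Suppose that $\mE_p|\mathcal C|\le C/(p_c-p)$ for $p<p_c$, and write $\chi_n=\mE[N_n]$. Taking $p=p_c(1-1/n)$ in \eqref{thin} below gives $\sum_{k\le n}\chi_k\le C'n$. Thus $\chi_k+\chi_{n-k}\le2C'$ for some $k\le n$, and $\chi_n\le\chi_k\chi_{n-k}\le C'^2$. In the setting of Theorem \ref{t-main}, the mean-field bound on the susceptibility therefore implies the triangle condition.

\paragraph{Related work.}
For unoriented high-dimensional percolation, the super-Brownian limit was recently proved by Blanc-Renaudie and Hutchcroft \cite{BH}; see also \cite{CCHS}. The criterion in \cite{BH} needs no small parameter, but assumes pointwise asymptotics of the two-point function and a mixing estimate. Other non-perturbative results for unoriented models are in \cite{B,Hut}. Our harmonic function $h$ is analogous to the functions that Swart \cite{Sw} builds from eigenmeasures of contact processes. Other borrowed ideas are credited where they are used.

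\paragraph{What remains open.}
We do not verify (i) for any new model. In particular, it remains open for the nearest-neighbour model with $d=5$. We do not know whether (i) implies (ii) when $d\le4$. We obtain no error term in \eqref{KY}, whereas \cite{HHS} does for spread-out models. Of our theorems, only Theorem \ref{t-gen} covers the contact process and lattice trees.

\bigskip
Section \ref{s-gen} proves Theorem \ref{t-gen}. Sections \ref{s-bd}--\ref{s-V} prove Theorem \ref{t-tri}. Sections \ref{s-ent} and \ref{s-diff} prove the two remaining implications in Theorem \ref{t-main}. The constants $C,c\in(0,\infty)$ may change from line to line.

\section{Removing the cluster tail bound: Proof of Theorem \ref{t-gen}}\label{s-gen}

We use size-biasing, as in \cite{HP,HH}. Let $\lambda=A^2V/2$. Under $\mP$ biased by $N_n$, the $l$th moment of $N_n/n$ tends to $(l+1)!\lambda^l$. These moments determine the density $x\lambda^{-2}\e^{-x/\lambda}$. Weak convergence gives, for every $\vep>0$,
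\begin{equation}\label{sb}
n\mP(N_n>\vep n)\to\frac2{AV}\e^{-\vep/\lambda},\qquad
\limsup_{n\to\infty}\mE[N_n;N_n\le\vep n]\le\frac{A\vep^2}{2\lambda^2}.
\end{equation}
In particular, $\liminf n\theta_n\ge2/(AV)$. By Condition \ref{c-s},
\begin{equation}\label{split}
\theta_n\le\mP(N_m>\vep m)+C_\theta\,\theta_{n-m}\,\mE[N_m;N_m\le\vep m].
\end{equation}
Take $m=\floor{n/2}$ and a small fixed $\vep$. For large $n$ we obtain $n\theta_n\le C+\frac12(n-m)\theta_{n-m}$, so $n\theta_n$ is bounded. Next take $m=\floor{(1-\delta)n}$ in \eqref{split}. Then
\[
\limsup_{n\to\infty} n\theta_n\le\frac{2}{AV(1-\delta)}+\frac{C\vep^2}{\delta}.
\]
Letting $\vep\downarrow0$ and then $\delta\downarrow0$ proves the first limit in \eqref{KY}, and the second follows from \eqref{sb}. Finally, Markov's inequality gives $\mP(|\mathcal C|\ge k)\le\theta_n+Cn/k$, and we take $n=\lceil\sqrt k\,\rceil$. \qed

\section{Weak bounds on the two-point function}\label{s-bd}

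From now on the model is oriented percolation. Put
\[
q=p_cD,\qquad \kappa=\prod_x(1-q(x))>0,\qquad \chi_n=\mE[N_n],\qquad s_n=\|\tau_n\|_\infty .
\]
Let $\Lambda_R=[-R,R]^d\cap\Z^d$, and let $A_n^S$ be the set reached at time $n$ from $S\times\{0\}$. We have $\tau_{n+m}\le\tau_n*\tau_m$, so $\chi_n$ is submultiplicative. Thinning the open bonds shows that, for $p<p'$,
\begin{equation}\label{thin}
(p/p')^n\,\mE_{p'}[N_n]\le\mE_p[N_n]\le\mE_{p'}[N_n].
\end{equation}
It follows that $\limsup\chi_n^{1/n}\le1$. Also $\chi_n\ge1$ for all $n$: otherwise $\mE_p[N_n]<1$ for some $n$ and some $p>p_c$, and submultiplicativity contradicts the definition of $p_c$.

Fix a total order on $\Z^d$. Identify a path with its sequence of steps, and order paths of equal length lexicographically. An open path is \emph{first} if it precedes all other open paths with the same endpoints. Let $W(\gamma)$ be the probability that $\gamma$ is open and first. Subpaths of first paths are first, so for concatenations
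\begin{equation}\label{W}
W(\gamma\gamma')\le W(\gamma)W(\gamma').
\end{equation}
The paths of length $n$ with displacement $x$ have total weight $\tau_n(x)$.

\begin{Lemma}\label{l-tri}
If $\nabla<\infty$, then $\sum_n ns_n<\infty$, and there is a $c_0>0$ such that
\begin{equation}\label{Wlow}
W(\gamma\gamma')\ge c_0W(\gamma)W(\gamma')\qquad\text{for all }\gamma,\gamma'.
\end{equation}
Moreover, $\chi_n\le1/c_0$ for all $n$.
\end{Lemma}

\begin{proof}
We have $\nabla\ge\sum_n(n+1)\|\tau_n\|_2^2$ and $s_{n+m}\le\|\tau_n\|_2\|\tau_m\|_2$. Taking $m\in\{n,n+1\}$ gives $\sum ns_n<\infty$.

Condition on $\gamma\gamma'$ being open. For $k,l\ge1$, a \emph{$(k,l)$-bypass} is an open path, using no bond of $\gamma\gamma'$, from the vertex $k$ steps before the junction to the vertex $l$ steps after it. It exists with probability at most $s_{k+l}\le1-\kappa$. If there is no bypass, then every open path between the endpoints visits the junction. If moreover $\gamma$ and $\gamma'$ are first, then so is $\gamma\gamma'$. All these events are decreasing in the remaining bonds. Harris' inequality gives \eqref{Wlow} with $c_0=\prod_{n\ge2}(1-s_n)^{n-1}>0$. Summing over paths, $(c_0\chi_n)^k\le c_0\chi_{nk}$, and we let $k\to\infty$.
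\end{proof}

Until the end of Section \ref{s-V} we assume $\nabla<\infty$, and we set $K=\sup_n\chi_n$. For a finite nonempty $B\subset\Z^d$, define
\[
g_k(z)=\sum_x\tau_k(x)\tau_k(x+z),\qquad g=\sum_{k\ge0}g_k,\qquad u_B(z)=\sum_{b,b'\in B}\big[g(z+b-b')+Kg(z)\big].
\]
We write $u=u_{\{0\}}=(1+K)g$, so that $u\le u_B$.

\begin{Lemma}\label{l-pair}
We have $u_B\in\ell^2(\Z^d)$, and for all $m$ and $z$,
\begin{align}
\sum_y\mP\big(A_m^{\{0\}}\text{ and }A_m^{\{z\}}\text{ both meet }y+B\big)&\le u_B(z),\label{merge}\\
\mE\,\#\{x\colon x\in A_m^B,\ x+z\in A_m^B\}&\le u_B(z).\label{pair}
\end{align}
\end{Lemma}

\begin{proof}
Since $\|g_k\|_\infty\le Ks_k$ and $\|g_k\|_1\le K^2$, we have $\|g\|_2^2\le K^3\sum_{k,l}s_{k\vee l}<\infty$. Both inequalities follow by a union bound from
\[
\sum_y\mP\big(y\in A_m^{\{0\}},\ y+b\in A_m^{\{a\}}\big)\le g(b-a)+K\min\{g(a),g(b)\}.
\]
To prove this, choose a path for each connection and use the BK inequality. Vertex-disjoint paths contribute at most $g_m(b-a)$. Paths that meet contribute at most $\sum_kg_k(a)\chi_{m-k}$, by splitting at their first common vertex. They also contribute at most $\sum_k\chi_{m-k}g_k(b)$, by splitting at the last one.
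\end{proof}

\section{Identifying the amplitude}\label{s-A}

For finite $S\subset\Z^d$, let
\[
f_m^{B,\xi}(S)=\sum_y\e^{i\xi\cdot y}\,\mP(A_m^S\text{ meets }y+B).
\]
We omit $B$ when $B=\{0\}$, and $\xi$ when $\xi=0$. Thus $f_m^\xi(\{0\})=\wh\tau_m(\xi)$, and $\mE f_m^{B,\xi}(A_k^S)=f^{B,\xi}_{m+k}(S)$.

Write $\partial_xF(S)=F(S\cup\{x\})-F(S\setminus\{x\})$. The function $F=f_m^{B,\xi}$ satisfies $|\partial_xF|\le K|B|$. By \eqref{merge}, it also satisfies
\begin{equation}\label{reg}
F(\varnothing)=0,\qquad F(S+x)=\e^{i\xi\cdot x}F(S),\qquad|\partial_x\partial_zF|\le w(z-x)\quad(x\ne z),
\end{equation}
with $w=u_B$. For such functions, pointwise bounds give bounds along the process.

\begin{Lemma}\label{l-unif}
Consider a family of functions satisfying \eqref{reg} with a common $w\in\ell^2$ and possibly varying $\xi$. If $F(S)\to0$ for every finite $S$, then $\sup_k\mE|F(A_k)|\to0$.
\end{Lemma}

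\begin{proof}
Add the points of $A_k$ one at a time. When adding $x$, discard the points outside $x+\Lambda_R$, using \eqref{reg}. By \eqref{pair},
\[
\mE|F(A_k)|\le K\max_{S\subset\Lambda_R}|\partial_0F(S)|+\sum_{z\notin\Lambda_R}w(z)u(z).
\]
The last sum tends to $0$ as $R\to\infty$.
\end{proof}

\begin{Proposition}\label{p-ratio}
The limits $A=\lim\chi_m\in[1,K]$ and $h(S)=\lim f_m(S)/\chi_m$ exist. For finite nonempty $S$ and $B$, as $m\to\infty$ and $\xi\to0$ jointly,
\begin{equation}\label{ratio}
\wh\tau_{m+1}(\xi)-\wh\tau_m(\xi)\to0,\qquad f_m^{B,\xi}(S)-h(S)h(-B)\wh\tau_m(\xi)\to0 .
\end{equation}
\end{Proposition}

The proof is a regeneration argument in the spirit of Doeblin. A particle that is nearly isolated behaves like a fresh copy of the process, and we remove such particles at a constant rate.

\begin{proof}
Fix $S$, $B$ and $\vep\in(0,\frac12]$, and write $F_m=f_m^{B,\xi}$. Call $x$ \emph{$\vep$-isolated} in a set $T\ni x$ if $\sum_{z\in T\setminus\{x\}}u_B(z-x)\le\vep$. If $J$ consists of such points, then \eqref{reg} gives
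\begin{equation}\label{peel}
\Big|F_m(T)-F_m(T\setminus J)-\sum_{x\in J}\e^{i\xi\cdot x}F_m(\{0\})\Big|\le\vep|J|.
\end{equation}
Since $u\le u_B$, the same holds for $f_m$.

\emph{Step 1: isolated points are plentiful.}
Choose $R$ with $\sum_{z\notin\Lambda_R}u_B(z)u_S(z)\le\vep^2/2$, and put $a=\kappa^{|\Lambda_R|}\vep/2$. Let $T\subset A_k^S$ be the set of offspring of a subset of $A_{k-1}^S$ that was chosen independently of all later bonds. Suppose that $\mE|T|\ge\vep$. We claim that
\begin{equation}\label{dens}
\mE\,\#\{\vep\text{-isolated points of }T\}\ge a .
\end{equation}
By \eqref{pair} and Markov's inequality, on average at least $\vep/2$ points $x\in T$ satisfy
\[
\sum_{z\in T\setminus(x+\Lambda_R)}u_B(z-x)\le\vep .
\]
Given the parents, the events $\{z\in T\}$ are independent, and each fails with probability at least $\kappa$. Requiring the other sites of $x+\Lambda_R$ to be vacant gives \eqref{dens}.

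\emph{Step 2: removal.}
Let $S_0=S$, and let $S_k^-$ be the offspring of $S_{k-1}$. If $\mE|S_k^-|\ge\vep$, remove each $\vep$-isolated point of $S_k^-$ independently with a fixed probability. By \eqref{dens}, we can choose this probability so that the removed set $J_k$ has $\mE|J_k|=a$. Put $S_k=S_k^-\setminus J_k$ and $\wh a_k(\xi)=\mE\sum_{x\in J_k}\e^{i\xi\cdot x}$. After $\ell$ such steps, \eqref{peel} and the Markov property give, for $m\ge\ell$,
\begin{equation}\label{renew}
\Big|F_m(S)-\sum_{k=1}^\ell\wh a_k(\xi)F_{m-k}(\{0\})-\mE F_{m-\ell}(S_\ell)\Big|\le\vep a\ell .
\end{equation}
Applied to $f_m$, this shows that $K|S|\ge(1-\vep)a\ell$. So the procedure stops at some $\ell$ with $a\ell\le2K|S|$ and $\mE|S_{\ell+1}^-|<\vep$. Then $|\mE F_{m-\ell}(S_\ell)|\le K|B|\vep$ for $m>\ell$. Since $\wh a_k(\xi)\to a$ as $\xi\to0$,
\begin{equation}\label{flat}
\limsup_{m\to\infty,\ \xi\to0}\Big|F_m(S)-a\sum_{k=1}^\ell F_{m-k}(\{0\})\Big|\le C\vep,
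\end{equation}
where $C$ depends only on $K$, $|S|$ and $|B|$.

\emph{Step 3: ratios.}
Take $S=\{0\}$ and compare \eqref{flat} at $m$ and $m+1$. The two sums differ by two terms, each multiplied by $a\le\vep$. As $\vep$ is arbitrary, $F_{m+1}(\{0\})-F_m(\{0\})\to0$. This includes the first limit in \eqref{ratio}.

For general $S$, \eqref{flat} now gives
\[
\limsup|F_m(S)-a\ell F_m(\{0\})|\le C\vep,\qquad \limsup|f_m(S)-a\ell\chi_m|\le C\vep,
\]
with the same number $a\ell$. Hence $h(S)$ exists, and $F_m(S)-h(S)F_m(\{0\})\to0$. The map $(x,k)\mapsto(y-x,m-k)$ reverses bonds and preserves their probabilities, so $f_m^{B,\xi}(\{0\})=f_m^\xi(-B)$. Applying the previous conclusion to $f_m^\xi(-B)$ gives the second limit in \eqref{ratio}.

\emph{Step 4: the amplitude.}
Dominated convergence gives $\mE h(A_k)=\lim_m\chi_{m+k}/\chi_m=1$. Lemma \ref{l-unif}, applied to $f_m-\chi_mh$, yields $\sup_k|\chi_{m+k}-\chi_m|\to0$. So $\chi_m$ converges.
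\end{proof}

\section{Identifying the vertex factor: Proof of Theorem \ref{t-tri}}\label{s-V}

Let $\Gamma(S)$ be the covariance, without complex conjugation, of $f_m^\xi(A_1^S)$ and $f_{m'}^{\xi'}(A_1^S)$. Put $\Gamma_j(S)=\mE\,\Gamma(A_j^S)$.

The events $\{y\in A_1^S\}$ are independent. Their probabilities $\pi_y=1-\prod_{x\in S}(1-q(y-x))$ satisfy $\pi_y\le1-\kappa$ and $\sum_y\pi_y\le p_c|S|$. Let $A_1^{S,t}$ be obtained from $A_1^S$ by resampling each site with probability $t$. The Fourier--Walsh expansion gives the standard identity
\begin{equation}\label{cov}
\Gamma(S)=\sum_y\pi_y(1-\pi_y)\int_0^1\mE\big[\partial_yf_m^\xi(A_1^S)\,\partial_yf_{m'}^{\xi'}(A_1^{S,t})\big]\,dt .
\end{equation}
In particular, $|\Gamma_j(S)|\le C|S|$ uniformly in all parameters.

\begin{Lemma}\label{l-V}
There is a $V\in(0,\infty)$ such that
\[
\lim_{j\to\infty}\ \limsup_{m,m'\to\infty,\ \xi,\xi'\to0}\ \sup_k\ \mE\big|\Gamma_j(A_k)-V\wh\tau_m(\xi)\wh\tau_{m'}(\xi')f_j^{\xi+\xi'}(A_k)\big|=0 .
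\]
\end{Lemma}

\begin{proof}
Fix $\vep>0$. We make three replacements in \eqref{cov} with $S=A_k$. Errors are measured in $L^1(\mP)$ and are uniform in $k$.

First, intersect $A_1^S$ and $A_1^{S,t}$ with $y+\Lambda_R$. By \eqref{reg} and \eqref{pair}, the error is at most $2K\sum_{z\notin\Lambda_R}u(z)^2$. This is less than $\vep$ for large $R$.

Second, on subsets of $y+\Lambda_R$, replace $\partial_yf_m^\xi$ by $\e^{i\xi\cdot y}\wh\tau_m(\xi)\partial_yh$, and do the same for the other factor. By \eqref{ratio}, the error tends to $0$. The $y$th term is now $\e^{i(\xi+\xi')\cdot y}\wh\tau_m(\xi)\wh\tau_{m'}(\xi')$ times a fixed real polynomial in $(\pi_{y+z})_{z\in\Lambda_R}$ without constant term.

Third, compute these probabilities from $S\cap(y+\Lambda_{R'})$ instead of $S$. The error is at most $C_R\sum_{z\notin\Lambda_{R'-R}}q(z)$, which is less than $\vep$ for large $R'$.

Every function of $T\subset\Lambda_{R'}$ that vanishes at $\varnothing$ is a linear combination of the indicators of $\{T\text{ meets }B\}$, for nonempty $B\subset\Lambda_{R'}$. Hence there are real numbers $c_B$, depending on $\vep$, such that $\Gamma(A_k)$ is within $2\vep+o(1)$ of
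\[
\wh\tau_m(\xi)\wh\tau_{m'}(\xi')\sum_Bc_Bf_0^{B,\xi+\xi'}(A_k).
\]
Conditional expectation contracts $L^1$, so the same is true with $\Gamma_j$ and $f_j^{B,\xi+\xi'}$. By \eqref{ratio} and Lemma \ref{l-unif},
\[
\sup_k\mE\big|f_j^{B,\xi}(A_k)-h(-B)f_j^\xi(A_k)\big|\to0\qquad(j\to\infty,\ \xi\to0).
\]
This proves the claim up to an error $2\vep$, with $V_\vep=\sum_Bc_Bh(-B)$ in place of $V$. Taking $\xi=\xi'=0$ shows that $|V_\vep-V_{\vep'}|\le2\vep+2\vep'$, so $V=\lim_{\vep\downarrow0}V_\vep$ exists and the claim holds for it.

It remains to show that $V>0$. Take $m=m'$ and $\xi=\xi'=0$. The linear terms of the Fourier--Walsh expansion give $\Gamma(S)\ge\kappa\sum_y\pi_y(\mE\,\partial_yf_m(A_1^S))^2$. By the Cauchy--Schwarz inequality,
\[
\mE\,\Gamma(A_k)\ge\frac\kappa K\Big(\mE\sum_{y\in A_{k+1}}\partial_yf_m(A_{k+1})\Big)^2 .
\]
Every summand is nonnegative, and it is at least $\frac12$ when $y$ is $\frac12$-isolated. By \eqref{dens}, the right side is bounded below uniformly in $k$ and $m$.
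\end{proof}

\noindent\emph{Proof of Theorem \ref{t-tri}.}
We treat both assertions together. For the first one, all $k_a$ are zero, and the case $l=1$ is Proposition \ref{p-ratio}. Put $\xi_a=k_a/b_n$, and define
\[
M_a(j)=\mE[Y_{nt_a}(\xi_a)\mid\FF_j],\qquad\Delta_a(j)=M_a(j+1)-M_a(j).
\]
Let $U(s;(t_a,k_a)_{a\le l})$ be the tree integral defining $\wh M^{(l)}_{\vec t}(\vec k)$, restricted to branching times at most $s$. For $l\ge2$, splitting off the latest branch point gives
\begin{multline}\label{Urec}
U(s;(t_a,k_a)_{a\le l})=\sum_{a<b}\int_0^{s\wedge t_a\wedge t_b}\e^{-(t_a-x)\psi(k_a)-(t_b-x)\psi(k_b)}\\
\times U\big(x;(x,k_a+k_b),(t_e,k_e)_{e\ne a,b}\big)\,dx .
\end{multline}
We prove by induction on $l$ that, for all $s>0$,
\begin{equation}\label{ind}
n^{1-l}\,\mE\prod_{a=1}^lM_a(\floor{ns})\to A(A^2V)^{l-1}U(s;(t_a,k_a)_{a\le l}).
\end{equation}
For $s\ge\max t_a$ this is \eqref{rpt}. The case $l=1$ holds by assumption, so let $l\ge2$.

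The tree-graph inequality \cite{AN} bounds $\mE[N_j^r]$, for integer $r\ge1$, by a sum over trees with $r-1$ branching times. Each edge contributes at most $K$, so $\mE[N_j^r]\le C_rn^{r-1}$ for $j\le Cn$. By interpolation this holds for real $r\ge1$. Now reveal the sites of $A_{j+1}$ one at a time. This writes $\Delta_a(j)$ as a sum of martingale differences whose squares add up to at most $K^2(N_{j+1}+p_cN_j)$. With Burkholder's inequality, we get
\begin{equation}\label{mom}
\|N_j\|_r+\|M_a(j)\|_r\le Cn^{1-1/r}\quad(r\ge1),\qquad\|\Delta_a(j)\|_r\le Cn^{1/2-1/r}\quad(r\ge2).
\end{equation}

Expand $\prod_aM_a(j+1)-\prod_aM_a(j)$ in the increments and sum over $j<\floor{ns}$. The initial value $\prod_aM_a(0)$ is bounded, and terms with one increment have mean zero. By H\"older's inequality and \eqref{mom}, terms with three or more increments contribute $O(n^{l-3/2})$ in total. The remaining terms are
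\[
E_{ab}(j)=\mE\big[\Gamma(A_j)\Pi(j)\big],\qquad\Pi(j)=\prod_{e\ne a,b}M_e(j),
\]
for $a<b$ and $j<\floor{nt_a}\wedge\floor{nt_b}$. Here $\Gamma$ has parameters $\xi_a,\xi_b$, $m=\floor{nt_a}-j-1$ and $m'=\floor{nt_b}-j-1$. By \eqref{mom}, $E_{ab}(j)=O(n^{l-2})$ uniformly in $j$.

Let $j=\floor{nx}$ with $0<x<t_a\wedge t_b$, and fix a lag $j_0$. By \eqref{mom}, replacing $\Pi(j)$ by $\Pi(j-j_0)$ costs $o(n^{l-2})$. After this replacement, conditioning on $\FF_{j-j_0}$ turns $\Gamma(A_j)$ into $\Gamma_{j_0}(A_{j-j_0})$. The difference $Z$ in Lemma \ref{l-V}, evaluated at $A_{j-j_0}$, satisfies $|Z|\le CN_{j-j_0}$. Therefore
\[
\mE|Z\,\Pi(j-j_0)|\le C(\mE|Z|)^{1/2}\big(\mE[N_{j-j_0}|\Pi(j-j_0)|^2]\big)^{1/2}\le C(\mE|Z|)^{1/2}n^{l-2}.
\]
Note that $f_{j_0}^{\xi_a+\xi_b}(A_{j-j_0})=\mE[Y_j(\xi_a+\xi_b)\mid\FF_{j-j_0}]$. We may thus undo the conditioning and restore $\Pi(j)$. Letting $n\to\infty$ and then $j_0\to\infty$ gives
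\[
E_{ab}(j)=V\wh\tau_m(\xi_a)\wh\tau_{m'}(\xi_b)\,\mE\big[Y_j(\xi_a+\xi_b)\Pi(j)\big]+o(n^{l-2}).
\]
By the case $l=1$ and \eqref{ratio}, $\wh\tau_m(\xi_a)\to A\e^{-(t_a-x)\psi(k_a)}$, and similarly for $b$. The expectation has $l-1$ factors and is covered by the induction hypothesis. Dominated convergence in $x$ and \eqref{Urec} prove \eqref{ind}. Theorem \ref{t-gen} then gives \eqref{KY}. \qed

\section{From bounded means to the triangle condition}\label{s-ent}

In this section $d\ge5$, the support $\Sigma$ of $D$ is not contained in an affine hyperplane, and we assume only that $K=\sup_n\chi_n<\infty$.

\begin{Proposition}\label{p-decay}
Under these assumptions, $s_n\le Cn^{-9/4}$ for $n\ge1$.
\end{Proposition}

Since $\nabla\le K^2\sum_n(n+1)s_n$, this proves that (i) implies (ii) in Theorem \ref{t-main}. The idea is as follows. By \eqref{W}, the past and future of a first path share a bounded amount of information. Separated pieces of the path are therefore almost conditionally independent on most scales. An entropy power inequality then forces the endpoint to spread out.

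A shear $x\mapsto x-nz$ and a linear change of coordinates leave $\chi_n$ and $s_n$ unchanged. So we may assume that $0\in\Sigma$ and that $\Sigma$ generates the group $\Z^d$. Let $\overline W_n=W/\chi_n$, a probability measure on step sequences $(z_1,\dots,z_n)$. For an interval $I$, put $X_I=\sum_{t\in I}z_t$. We write $\En$ for entropy, $\Ec$ for differential entropy and $\MI$ for mutual information.

View $\overline W_n$ from a uniformly chosen time. The one-step marginals are at most $K^2q$, so every sequence of values of $n$ tending to infinity has a subsequence along which these laws converge. The limit is a stationary measure $\mu$ on $\Sigma^{\Z}$.

\begin{Lemma}\label{l-smooth}
For every such $\mu$ and every $z\in\Z^d$, the total variation distance between the laws of $X_{(0,w]}$ and $X_{(0,w]}+z$ tends to $0$ as $w\to\infty$.
\end{Lemma}

\begin{proof}
We first show that a single step can be changed. Fix $z,z'\in\Sigma$, $t\le n$ and $\lambda>0$. Let $E$ be any set of pairs of paths $(\alpha,\beta)$ of lengths $t-1$ and $n-t$. We claim that
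\begin{equation}\label{flip}
\sum_EW(\alpha z'\beta)\le\frac{\e^{C\lambda}}{q(z)}\sum_EW(\alpha z\beta)+\frac{p_cK^2}{\lambda}.
\end{equation}
Let $S=A_{t-1}$, and let $B$ be the set of sites at time $t$ that are connected to $(0,n)$. For connections to $(y,n)$, translate all bonds after time $t$ by $y$, which does not change their law. Each $a\in S$ has a first path $\alpha(a)$ from the origin, and each $b\in B$ has a first path $\beta(b)$ to $(0,n)$.

Condition on all bonds except those between times $t-1$ and $t$. Let $\omega(a,b,z)$ be the conditional probability that $\alpha(a)z\beta(b)$ is the first open path to $y=a+z-b$. Then $W(\alpha z\beta)$ is the expectation of the sum of $\omega(a,b,z)$ over the pairs $(a,b)$ with $\alpha(a)=\alpha$ and $\beta(b)=\beta$. Put
\[
\Psi(y)=\sum_{a'\in S,\,b'\in B}q(b'+y-a'),\qquad\text{so that}\qquad\sum_y\Psi(y)=p_c|S||B| .
\]
Requiring $(a,b+y)$ to be the only open bond from $S$ to $B+y$ gives $\omega(a,b,z)\ge q(z)\e^{-C\Psi(y)}$. As $\omega\le1$, the pairs with $\Psi(a+z-b)\le\lambda$ are accounted for by the first term in \eqref{flip}. For each endpoint, the values of $\omega$ add up to at most $1$. So the remaining pairs contribute at most $\#\{y\colon\Psi(y)>\lambda\}\le p_c|S||B|/\lambda$. Taking expectations proves \eqref{flip}.

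Pass to the limit in \eqref{flip}, and let $\lambda\to\infty$. For any event $E$ depending on $(z_t)_{t\ne0}$, we find that $\mu(E,z_0=z)=0$ implies $\mu(E,z_0=z')=0$. Hence
\[
\varrho_z:=\mu\big(z_0=z\mid(z_t)_{t\ne0}\big)>0\quad\text{a.s.},\qquad z\in\Sigma .
\]

We now average over the position of the changed step, as in Kesten's ratio limit argument \cite{Kes}. The function $\varphi=\mathbf 1_{\{z_0=z\}}/\varrho_z$ has conditional mean $1$ given $(z_t)_{t\ne0}$. Invariant events depend only on these coordinates, up to null sets. By the ergodic theorem, the shifts $\varphi_t$ of $\varphi$ therefore satisfy $w^{-1}\sum_{t=1}^w\varphi_t\to1$ in $L^1(\mu)$. For $1\le t\le w$,
\[
\mE_\mu[\varphi_t;X_{(0,w]}=y+z]=\mu(X_{(0,w]}-z_t=y),
\]
and the right side does not depend on $z$. Averaging over $t$ shows that the laws of $X_{(0,w]}-z$, $z\in\Sigma$, merge in total variation. Since $0\in\Sigma$ and $\Sigma$ generates $\Z^d$, the lemma follows.
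\end{proof}

The next lemma is an entropy power inequality for dependent vectors. It is the entropic form of the sharp Young inequality, a correspondence that goes back to \cite{Lieb,CC}.

\begin{Lemma}\label{l-epi}
Let $M\ge2$, and let $Z_1,\dots,Z_M\in\R^d$ have a bounded, compactly supported joint density. Put $T=\sum_a\Ec(Z_a)-\Ec(Z_1,\dots,Z_M)$. Then
\[
\Ec\Big(\sum_aZ_a\Big)\ge\frac1M\sum_a\Ec(Z_a)+\frac d2\log\frac M\e-T .
\]
\end{Lemma}

\begin{proof}
Let $\phi$, $\phi_a$ and $\phi_+$ be the densities of $(Z_a)_a$, $Z_a$ and $\sum Z_a$. Put $r=M/(M-1)$ and $v_a=\phi_a^{1/r}$, so that $\|v_a\|_r=1$. With the Fourier transform normalised to be unitary and to turn convolutions into products, Beckner's inequality \cite{Bec} states that $\|\wh v\|_M\le(r^{1/r}M^{-1/M})^{d/2}\|v\|_r$. Hence
\[
\|v_1*\dots*v_M\|_\infty\le\prod_a\|\wh v_a\|_M\le(\e/M)^{d/2}.
\]
By Jensen's inequality,
\[
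\mE\log\frac{\phi_+(\sum_aZ_a)\prod_av_a(Z_a)}{\phi(Z_1,\dots,Z_M)}\le\log\int\phi_+\cdot(v_1*\dots*v_M)\le\frac d2\log\frac\e M .
\]
This is the claim.
\end{proof}

\noindent\emph{Proof of Proposition \ref{p-decay}.}
Let $C_1=\log(2K^3)$ and $C_2=2K(1+C_1)$. Since $d/2>7/3$, we can choose $M$ so large that, with $L=2M$,
\begin{equation}\label{M}
\frac d2\log\frac M\e-2C_1-2C_2\ge\frac73\log L,\qquad L^{9/4}2^{-(L-1)}<1 .
\end{equation}
Let $S_n=\{x\colon\tau_n(x)>n^{-9/4}\}$, so that $|S_n|\le Kn^{9/4}$. We claim that
\begin{equation}\label{claim}
\sum_{x\in S_n}\tau_n(x)\le\tfrac12\qquad\text{for all large $n$ of the form }L^N .
\end{equation}
Given \eqref{claim}, split each factor in $\tau_{Ln}\le\tau_n^{*L}$ into its parts on and off $S_n$. This gives
\[
s_{Ln}\le LK^{L-1}n^{-9/4}+2^{-(L-1)}s_n .
\]
By \eqref{M}, $n^{9/4}s_n$ is bounded along the powers of $L$. Since $s_{n+m}\le Ks_n$, the proposition follows.

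Suppose that \eqref{claim} fails along a subsequence. Passing to a further subsequence, we may assume that the limit $\mu$ exists. For each such $n$, choose a finite set $E$ of paths ending in $S_n$ with $W(E)\ge\frac12$. Let $Q$ be $\overline W_n$ conditioned on $E$, so that $Q\le2W$. Entropies refer to $Q$ unless stated otherwise. Then
\begin{equation}\label{upper}
\En(X_{(0,n]})\le\tfrac94\log n+\log K .
\end{equation}
We will contradict this.

\emph{Step 1: bounded information.}
Fix an interval $I$. By \eqref{W}, $Q$ is at most $2K^3$ times a probability measure under which the steps in $I$ are independent of the others. Hence
\begin{equation}\label{info}
\MI\big((z_t)_{t\in I};(z_t)_{t\notin I}\big)\le C_1 .
\end{equation}
For $s<t$, let $\iota(s,t)=\MI(z_s;z_t\mid z_{s+1},\dots,z_{t-1})$. For $a\le b<a'\le b'$, the chain rule gives
\begin{equation}\label{chain}
\MI\big(z_{[a,b]};z_{[a',b']}\mid z_{(b,a')}\big)=\sum_{s\in[a,b]}\sum_{t\in[a',b']}\iota(s,t).
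\end{equation}
Apply \eqref{info} and \eqref{chain} to $I=(0,j]$, and sum over $j$. We obtain
\begin{equation}\label{iota}
\sum_{s<t}(t-s)\iota(s,t)\le C_1n .
\end{equation}

\emph{Step 2: bounded noise adds little entropy.}
Let $U_1,\dots,U_M$ be uniform on $[0,1)^d$, independent of each other and of everything else. Let $\zeta=\floor{U_1+\dots+U_M}$, taken coordinatewise. For $(X,Z)$ independent of $\zeta$, the chain rule gives
\begin{equation}\label{star}
\MI(\zeta;X+\zeta)\le\MI(\zeta;X+\zeta\mid Z)\le\MI(\zeta;X+\zeta)+\MI(X;Z).
\end{equation}
Since $\zeta$ takes finitely many values, $\MI(\zeta;X+\zeta)$ is small when the law of $X$ is nearly invariant under the corresponding shifts. So Lemma \ref{l-smooth} provides a fixed $w$ with the following property. For all large $n$ in our subsequence, $\MI(\zeta;X+\zeta)\le1$, where $X=X_{(s,s+w]}$ is sampled from $\overline W_n$ with $s$ uniform on $\{0,\dots,n-w\}$.

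Given $s$, the law of $X$ is at most $K^3\tau_w/\chi_w$. Thus $\MI(X;s,\mathbf 1_E)\le C_1$ under $\overline W_n$. Use \eqref{star} with $Z=(s,\mathbf 1_E)$, and recall that $\overline W_n(E)\ge1/(2K)$. Back under $Q$, this gives
\begin{equation}\label{avg}
\frac1{n-w+1}\sum_{s=0}^{n-w}\MI\big(\zeta;X_{(s,s+w]}+\zeta\big)\le C_2 .
\end{equation}

Partition $(0,n]$ into \emph{$k$-blocks} of length $L^k$. If $I'\subset I$, then \eqref{star} and \eqref{info}, with $Z$ the steps outside $I'$, give
\[
\En(X_I+\zeta)-\En(X_I)=\MI(\zeta;X_I+\zeta)\le\MI(\zeta;X_{I'}+\zeta)+C_1 .
\]
When $L^{k+1}\ge2w$, each $(k+1)$-block contains at least $L^{k+1}/2$ intervals $I'$ of length $w$. By \eqref{avg}, the average of $\En(X_I+\zeta)-\En(X_I)$ over the $(k+1)$-blocks is then at most $C_1+2C_2$.

\emph{Step 3: entropy gained on one scale.}
Fix a $(k+1)$-block $I$. Let $I_1,\dots,I_M$ be either its odd or its even $k$-blocks, whichever have the larger average of $\En(X_{I_a})$. Let $\mathcal G$ denote the remaining steps in $I$.

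Apply Lemma \ref{l-epi} to $Z_a=X_{I_a}+U_a$, conditionally on $\mathcal G$. By \eqref{info}, $\Ec(Z_a\mid\mathcal G)=\En(X_{I_a}\mid\mathcal G)\ge\En(X_{I_a})-C_1$. Differential entropy is at most the entropy of the integer part, so $\Ec(\sum_aZ_a\mid\mathcal G)\le\En(X_I+\zeta)$. Therefore
\begin{equation}\label{gain}
\En(X_I+\zeta)\ge\frac1M\sum_a\En(X_{I_a})+\frac d2\log\frac M\e-C_1-T_I,
\end{equation}
where $T_I=\sum_{a\ge2}\MI(X_{I_a};X_{I_1},\dots,X_{I_{a-1}}\mid\mathcal G)$.

Consider the gap between $I_{a-1}$ and $I_a$. The $a$th term of $T_I$ is at most the mutual information between the steps of $I$ on the two sides of this gap, given the steps in the gap. A pair $s<t$ straddles at most $(t-s)/L^k$ gaps. By \eqref{chain}, the average $T_k$ of $T_I$ over the $(k+1)$-blocks satisfies
\[
T_k\le\frac Ln\sum_{L^k<t-s<L^{k+1}}(t-s)\iota(s,t).
\]
Thus $\sum_kT_k\le LC_1$, by \eqref{iota}.

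Let $\En_k$ be the average of $\En(X_I)$ over the $k$-blocks. Step 2, \eqref{gain} and \eqref{M} give
\[
\En_{k+1}\ge\En_k+\tfrac73\log L-T_k\qquad\text{whenever }L^{k+1}\ge2w .
\]
Summing over $k$ yields $\En(X_{(0,n]})=\En_N\ge\frac73\log n-C$, with $C$ independent of $N$. This contradicts \eqref{upper} and proves \eqref{claim}. \qed

\section{Diffusive scaling: Proof of Theorem \ref{t-main}}\label{s-diff}

Proposition \ref{p-decay} and Theorem \ref{t-tri} show that (i) implies (ii) and that (ii) implies (iii). Clearly (iv) implies (iii), and (iii) implies (i). It remains to deduce (iv) from (i) when $D$ is symmetric and its steps have length at most $R$. By Theorem \ref{t-tri}, it suffices to treat the two-point function.

We may use Sections \ref{s-bd}--\ref{s-ent}, including the bounds $s_n\le Cn^{-9/4}$ and $\theta_n\le C/n$. Let $\nu_n=\tau_n/\chi_n$ and $\sigma_n^2=\sum_x|x|^2\nu_n(x)$. The bound on $s_n$ implies $\sigma_n\ge cn^{9/(4d)}$. We need a quantitative version of \eqref{dens}, in which isolation is defined using $u$.

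\begin{Lemma}\label{l-poly}
There is a $C_3$ such that the following holds for small $\vep$, with $T=\lceil\vep^{-12}\rceil$. Let $S\subset A_k$ be independent of the bonds after time $k$, with $\mE|S|\ge\vep$. Then the set reached from $S$ after $T$ further steps contains on average at least $\vep^{C_3}$ points that are $\vep$-isolated.
\end{Lemma}

\begin{proof}
Consider a path $\gamma$ of length $T$ from a point $x\in S$, and let $y$ be its endpoint. Using only open bonds off $\gamma$, define two variables. Let $Z_1$ be the number of points of $S\setminus\{x\}$ that are connected to a vertex of $\gamma$. Let $Z_2=\sum_zu(z-y)$, summed over the sites $z$ reached from $S\setminus\{x\}$ after $T$ steps. By \eqref{W} and \eqref{pair},
\begin{align*}
\mE\sum_{x,\gamma}W(\gamma)Z_1&\le K\sum_zu(z)g(z)\le C,\\
\mE\sum_{x,\gamma}W(\gamma)Z_2&\le\sum_zu(z)(g_T*u)(z)\le C\sum_{j,j'}\min\{s_j,s_{j'},s_T\}\le CT^{-1/4}.
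\end{align*}
Call $(x,\gamma)$ \emph{good} if $\mP(Z_1\le\vep^{-2},Z_2\le\vep\mid S)\ge\frac12$. All pairs together have expected weight at least $\vep$. By Markov's inequality, the bad pairs have expected weight at most $C\vep^2$. So the good pairs have expected weight at least $\vep/2$.

For a good pair, consider the event that $\gamma$ is open and first, that $Z_1\le\vep^{-2}$ and $Z_2\le\vep$, and that no vertex of $\gamma$ before the last is connected to the final time level by bonds off $\gamma$. By Harris' inequality, its probability given $S$ is at least
\[
\tfrac12W(\gamma)\prod_{j=1}^T(1-\theta_j)\ge cT^{-C}W(\gamma).
\]
On this event, every site other than $y$ that is reached from $S$ is counted in $Z_2$, so $y$ is $\vep$-isolated. The bound on $Z_1$ shows that each $y$ arises from at most $1+\vep^{-2}$ pairs. Summing over good pairs proves the lemma.
\end{proof}

\begin{Lemma}\label{l-fact}
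There is a $c>0$ such that, for all $n,m\ge1$ and all $\xi$,
\[
|\wh\nu_{n+m}(\xi)-\wh\nu_n(\xi)\wh\nu_m(\xi)|\le C\big(n^{-1}+m^{-1}+|\xi|\big)^c .
\]
\end{Lemma}

\begin{proof}
Repeat Step 2 in the proof of Proposition \ref{p-ratio}, with $B=\{0\}$, $S_0=A_n$ and $a=\vep^{C_3}/(2KT)$. Remove nothing in the first $T$ steps. At step $k>T$, remove on average $a$ isolated points, provided that $\mE|S_{k-T}|\ge\vep$. This is possible by Lemma \ref{l-poly}, because the removals since step $k-T$ have deleted on average at most $KaT=\vep^{C_3}/2$ descendants of $S_{k-T}$.

As before, the procedure stops after $\ell\le2K/a$ removal steps, and at most $K\vep$ particles remain on average. Thus $T+\ell<\vep^{-C_4}$ for some $C_4$. For $m\ge\vep^{-C_4}$, \eqref{renew} becomes
\begin{equation}\label{qren}
\wh\tau_{n+m}(\xi)=\sum_{k=T+1}^{T+\ell}\wh a_k(\xi)\wh\tau_{m-k}(\xi)+O(\vep),
\end{equation}
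where $|\wh a_k|\le a$ and $\wh a_k$ does not depend on $m$.

For $n=0$ we have $|\wh a_k(\xi)-a|\le aRk|\xi|$. Compare \eqref{qren} at $m$ and $m+1$, taking $\vep$ to be a small power of $m^{-1}+|\xi|$. This gives
\begin{equation}\label{slow}
|\wh\tau_{m+1}(\xi)-\wh\tau_m(\xi)|\le C(m^{-1}+|\xi|)^{c_1}
\end{equation}
for some $c_1\in(0,1)$.

Insert \eqref{slow} into \eqref{qren} for general $n$. With $\beta=\sum_k\wh a_k(\xi)$, we obtain
\[
\wh\tau_{n+m}(\xi)=\beta\,\wh\tau_m(\xi)+O\big(\vep+\vep^{-C_4}(m^{-1}+|\xi|)^{c_1}\big),\qquad m\ge2\vep^{-C_4}.
\]
Use this at $m$ and at $m'\le m$, with $\vep$ a small power of $1/m'+|\xi|$, and eliminate $\beta$:
\[
\wh\tau_{n+m}(\xi)\wh\tau_{m'}(\xi)-\wh\tau_{n+m'}(\xi)\wh\tau_m(\xi)=O\big((1/m'+|\xi|)^{c_2}\big).
\]
Let $\rho=n^{-1}+m^{-1}+|\xi|$, which we may assume to be small, and take $m'=\lceil\rho^{-c_1/2}\rceil$. By \eqref{slow}, $\wh\tau_{n+m'}(\xi)=\wh\tau_n(\xi)+O(\rho^{c_1/2})$. Also $\wh\tau_{m'}(\xi)=\chi_{m'}+O(m'\rho)$. Hence
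\[
\chi_{m'}\wh\tau_{n+m}(\xi)=\wh\tau_n(\xi)\wh\tau_m(\xi)+O(\rho^c).
\]
The same estimate holds at $\xi=0$ with the same $m'$, and we divide one by the other.
\end{proof}

\noindent\emph{Proof that (i) implies (iv).}
We first bound the fourth moment of $\nu_n$ by a first-passage argument. Let $\omega_n(b)$ be the total weight of paths of length at most $n$ whose first coordinate reaches $[b,\infty)$ for the first time at their last step. Write $\tau_n(x_1\ge b)$ for the mass of the half-space. By symmetry and \eqref{Wlow}, $\tau_n(x_1\ge b)\ge c_0\omega_n(b)/2$. Cutting a path at successive passage times and using \eqref{W} gives
\[
\tau_n\big(x_1\ge j(b+R)\big)\le K\omega_n(b)^j,\qquad j\ge1 .
\]
Let $b$ be the least positive integer with $\tau_n(x_1\ge b)\le c_0/4$. Then $\omega_n(b)\le\frac12$, and $b+R\le C\sigma_n$ by Chebyshev's inequality. Thus $\sum_x|x|^4\nu_n(x)\le C\sigma_n^4$. By symmetry,
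\begin{equation}\label{taylor}
\wh\nu_n(\xi)=1-\frac{\sigma_n^2|\xi|^2}{2d}+O(\sigma_n^4|\xi|^4).
\end{equation}

Let $n\le m\le3n$. Insert \eqref{taylor} into Lemma \ref{l-fact}, with $|\xi|=n^{-\delta}/\max\{\sigma_n,\sigma_m,\sigma_{n+m}\}$ for a small $\delta>0$. Since $\sigma_n\ge cn^{9/(4d)}$, we obtain
\begin{equation}\label{add}
\sigma_{n+m}^2=(\sigma_n^2+\sigma_m^2)\big(1+O(n^{-c})\big).
\end{equation}
Fix a large $j$. Every $n\ge j^2$ is a sum of parts equal to $j$ or $j+1$, with fewer than $j$ parts of the second kind. Split the list of parts in half repeatedly and apply \eqref{add}. The errors form a geometric series, so every limit point of $\sigma_n^2/n$ equals $(1+O(j^{-c}))\sigma_j^2/j$. Hence $\sigma_n^2/n\to v$ for some $v\in(0,\infty)$.

Finally, split $\floor{nt}$ into $M$ nearly equal parts. For fixed $t$, $k$ and $M$, Lemma \ref{l-fact} and \eqref{taylor} give
\[
\wh\nu_{nt}\big(k/\sqrt{vn}\big)=\Big(1-\frac{t|k|^2}{2dM}+O(M^{-2})\Big)^M+o(1)\qquad(n\to\infty).
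\]
Letting $M\to\infty$ shows that $\wh\tau_{nt}(k/\sqrt{vn})\to A\e^{-t|k|^2/2d}$. This is \eqref{rpt} for $l=1$, and Theorem \ref{t-tri} gives Condition \ref{c-r}(b). \qed

\providecommand{\N}{\mathbb N}
\end{document}
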